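# Horseshoes, Brownian motion and strange attractors of the Chaplygin sleigh with friction and an oscillating internal mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizyaev, Borisov and Kuznetsov found numerically that the parametric acceleration of an unbalanced Chaplygin sleigh with friction saturates, and that the resulting motion is often chaotic and resembles a random walk. We give proofs of saturation, chaos and diffusion in their model. All velocities are ultimately bounded. For every mass ratio, every nonzero imbalance and every positive longitudinal friction, a hyperbolic horseshoe exists at all sufficiently large amplitudes. On it the sleigh makes straight runs and turns by an explicit angle. Away from resonant angles its path converges to Brownian motion, and we compute the limiting diffusion coefficient. For a light internal mass the half-period map converges to the Hénon map. At strong friction this yields strange attractors with basins of positive area, for a set of amplitudes of positive measure.

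**Keywords:** nonholonomic mechanics · Chaplygin sleigh · parametric excitation · horseshoe · strange attractor · invariance principle

## Introduction

Nonholonomic systems with moving internal masses are among the simplest models of vehicles that propel themselves without driving wheels. Their reduced equations usually do not preserve phase volume, and simulations reveal limit cycles and strange attractors. Most of what is known about their irregular motions comes from such simulations.

The standard example is the Chaplygin sleigh [1, 2], a platform on a horizontal plane with a knife edge that cannot slip sideways. A sleigh carrying a transversely oscillating particle was studied without friction in [3, 4], where both unbounded acceleration and chaotic regimes were found.

Bizyaev, Borisov and Kuznetsov [5] added viscous friction and discovered a parametric mechanism of acceleration. If the particle oscillates along a line through the center of mass, the equations are linear and the velocity can grow without bound. Their computations indicate that the growth stops when this line is displaced, that the steady regime is often chaotic, and that the sleigh then diffuses over the plane. A variant with strong transverse friction in place of the constraint was considered in [6]. For excitation by a rotor, it was shown in [7] that friction removes unbounded acceleration and that trajectories tend to a limit cycle. We know of no earlier proof of saturation, chaos or diffusion for the model of [5].

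This paper supplies such proofs for that model, with its sinusoidal law of motion unchanged. The key observation is that a fast particle can cross the platform in two ways without pushing the knife edge. The platform can stay at rest, or it can pivot about the edge. Both motions are explicit and nondegenerate at every mass ratio, and they can be joined in any order.

Section 1 recalls the equations. Section 2 proves saturation for all parameters. Section 3 analyzes one passage of the particle. Section 4 constructs the horseshoe by the anti-integrable method of Aubry and Abramovici [8]. Section 5 derives Brownian motion. The general mechanism for diffusion in Euclidean extensions of chaotic systems is known [9, 10], and we use Gordin's martingale method [11] to obtain the coefficient as well. Section 6 derives the Hénon limit and applies the theory of Hénon-like attractors [12–15]. The Conclusion states what remains open.

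## 1 Basic equations

Place the origin of the body frame at the knife edge, with the first axis along the edge. The center of mass of the platform is at $(a,0)$. The particle carries a fraction $\mu$ of the total mass and is at $(s,\varepsilon\sin\tau)$. Let $I_0$ be the central moment of inertia of the platform divided by the total mass, and put
$$D=(1-\mu)a+\mu s,\qquad J=I_0+(1-\mu)a^2+\mu s^2 .$$
The reduced equations [5, Eq. (12)] are
$$
\begin{aligned}
\dot p&=(Dw+\mu\varepsilon\cos\tau)w-\nu_1u, &
\dot z&=-(Dp+\nu_3)w-\nu_1\mu\varepsilon u\sin\tau,\\
w&=\frac{z-\mu s\varepsilon\cos\tau}{J+\mu(1-\mu)\varepsilon^2\sin^2\tau}, &
u&=p+\mu\varepsilon w\sin\tau .
\end{aligned}\tag{1}
$$
Here $u$ is the velocity of the edge, $w$ is the angular velocity, and $\nu_1,\nu_3$ are the longitudinal and rotational friction coefficients. The position $X\in\mathbb C$ of the edge and the heading $\varphi$ obey $\dot X=ue^{i\varphi}$, $\dot\varphi=w$. We assume throughout that
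$$0<\mu<1,\qquad D\ne0,\qquad \nu_1>0,\qquad \nu_3\ge0 .$$

Introduce the parameters
$$A=\varepsilon\sqrt{\frac{\mu(1-\mu)}J},\quad \beta=\sqrt{\frac{\mu}{1-\mu}},\quad \sigma=\frac{Ds}J,\quad \nu=\nu_1,\quad\gamma=\frac{\nu_3}J,$$
and the functions
$$\theta=A\sin\tau,\qquad b=\beta\theta,\qquad I=1+\theta^2,\qquad g=1+\beta^2\theta^2/I .$$
In the variables $P=Dp/J$, $U=Du/J$, $W=Dw/\sqrt J$, system (1) becomes
$$\dot P=W^2+\dot bW-\nu U,\qquad \frac{d}{d\tau}(IW)=-(P+\gamma)W-\nu bU+\sigma b,\qquad U=P+bW.\tag{2}$$
Differentiating the last relation gives
$$I\dot U=(I+b^2)W^2+2\dot bW-b(U+\gamma)W-\nu(I+b^2)U+\sigma b^2 .$$
Setting $IW=\beta Ay$, we obtain
$$
\begin{aligned}
\dot U&=\frac{\beta^2A^2}{I^2}\,y\,\big(gy+2\cos\tau-(U+\gamma)\sin\tau\big)-\nu gU+\frac{\beta^2\sigma\theta^2}{I},\\
\dot y&=\frac{\beta^2A\theta}{I^2}\,y^2-\frac{(U+\gamma)y}{I}+(\sigma-\nu U)\sin\tau .
\end{aligned}\tag{3}
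$$

This system is invariant under $(\tau,U,y)\mapsto(\tau+\pi,U,-y)$. We define the *half-period map* $T$ as the flow over time $\pi$ followed by $y\mapsto-y$. The stroboscopic map of [5] is then $T^2$. Different initial phases give conjugate maps.

## 2 Saturation of the parametric acceleration

The energy alone does not control the solutions, because the moving particle can supply more than friction removes. The supply is controlled by $W^2$, however, and $W^2$ also drives $P$.

**Theorem 1.** *All solutions of (1) exist for all time and satisfy*
$$\limsup_{\tau\to\infty}|u|\le \frac{CJ}{|D|},\qquad \limsup_{\tau\to\infty}|w|\le \frac{C\sqrt J}{|D|},$$
*where $C$ is a locally bounded function of $A,\beta,\sigma,\nu,\gamma$.*

*Proof.* Let $\mathcal E=\frac12(P^2+IW^2)$. The cubic terms cancel in its derivative:
$$\dot{\mathcal E}=\dot bPW-\tfrac12\dot IW^2-\nu U^2-\gamma W^2+\sigma bW .$$
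Hence $|\dot{\mathcal E}|\le C(\mathcal E+1)$, which gives global existence. Using $U^2\ge\frac12P^2-b^2W^2$ and Young's inequality, we get
$$\dot{\mathcal E}\le-\tfrac\nu2\mathcal E+C_1(W^2+1),\qquad \dot P\ge W^2-C\sqrt{\mathcal E}.$$
The function $\mathcal F=\mathcal E-C_1P$ therefore satisfies $\dot{\mathcal F}\le-\frac\nu4\mathcal E+C$. It also satisfies $\frac12\mathcal E-C_1^2\le\mathcal F\le\frac32\mathcal E+C_1^2$. Thus $\dot{\mathcal F}\le-\frac\nu6\mathcal F+C$, and $\limsup\mathcal E\le C$. ∎

In particular, $T$ is an analytic diffeomorphism of the plane with a compact global attractor.

## 3 Passage of the mass at large amplitude

In Sections 3–5 we fix $\beta,\sigma,\nu,\gamma$ and let $A\to\infty$. The letter $C$ now denotes constants independent of $A$. Put $\delta=A^{-3/5}$ and split a half-period into a *passage* $|\tau|\le\delta$ and a *run* $\delta\le\tau\le\pi-\delta$.

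We use two consequences of Gronwall's inequality for polynomial systems of bounded degree.

- If the time-dependent coefficients converge in $L^1$, then the solutions converge together with their derivatives in the initial data. The convergence is uniform on compact sets of data for which the limiting solutions exist.
- If the coefficients are bounded in $L^1$, a bounded curve satisfying the system up to a small $L^1$ error $\eta$ stays within $C\eta$ of the solution with the same initial value.

When a time interval converges to a larger one, we extend the vector field by zero.

### The run

On the run,
$$\int A^2I^{-2}\,d\tau=O(A^{-2}\delta^{-3})=O(A^{-1/5}).$$
The same bound holds for the integrals of $A|\theta|I^{-2}$ and $I^{-1}$. Since $\theta^2/I=1-1/I$, the coefficients of (3) converge in $L^1$ to those of
$$\dot U=-\lambda(U-U_*),\qquad \dot y=(\sigma-\nu U)\sin\tau,\qquad \lambda=\frac{\nu}{1-\mu},\quad U_*=\frac{\mu\sigma}{\nu}.\tag{4}$$
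Let $O_A$ be the flow over the run followed by $y\mapsto-y$. It converges in $C^1$ on compact sets to
$$O(U,y)=\Big(U_*+e^{-\pi\lambda}(U-U_*),\ -y-2(1-\mu)\sigma+\nu c\,(U-U_*)\Big),\tag{5}$$
where
$$c=\int_0^\pi e^{-\lambda\tau}\sin\tau\,d\tau=\frac{1+e^{-\pi\lambda}}{1+\lambda^2}>0 .$$

### The passage

Put $v=U/A$ and $x=\arctan\theta$, so that $g=1+\beta^2\sin^2x$. Define
$$f_1=\beta^2y\big[(gy+2)\cos^2x-v\sin x\cos x\big],\qquad f_2=\beta^2y^2\sin x\cos x-vy .$$
Then (3) reads
$$
\begin{aligned}
\dot v&=\frac AI f_1-\frac{\beta^2A}{I^2}\,y\,\big(2(1-\cos\tau)+\gamma\sin\tau\big)+\frac{\beta^2\sigma\theta^2}{AI}-\nu gv,\\
\dot y&=\frac AIf_2-\frac{\gamma y}I+\sigma\sin\tau-\nu\theta v .
\end{aligned}\tag{6}
$$
On the passage we have
$$0\le \frac AI-\dot x=\frac{A(1-\cos\tau)}I\le\frac1A,\qquad \int\frac{d\tau}I=O(A^{-1}),\qquad \int|\sin\tau|\,d\tau\le A^{-6/5}.$$
So (6) differs from $(\dot v,\dot y)=\dot x\,(f_1,f_2)$ by two kinds of terms. The terms $\nu gv$ and $\nu\theta v$ have coefficients of $L^1$ norm $O(A^{-1/5})$, and they vanish when $v=0$. All the others have coefficients of $L^1$ norm $O(A^{-1})$.

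The angle $x$ runs over $[-x_A,x_A]$, where $x_A=\arctan(A\sin\delta)\to\pi/2$. The limiting system is therefore
$$\frac{dv}{dx}=f_1,\qquad \frac{dy}{dx}=f_2,\qquad |x|\le\frac\pi2 .\tag{7}$$
Since $g'=2\beta^2\sin x\cos x$, it has the two solutions
$$v=0,\qquad y=\eta_j(x)=-\frac{2j}{g(x)},\qquad j=0,1 .\tag{8}$$
For $j=0$ the platform is at rest. For $j=1$ it pivots about a stationary knife edge. Write $\bar\eta_j=\eta_j(\pm\pi/2)=-2j(1-\mu)$.

Let $\Pi_A$ be the map of (6) over the passage, in the variables $(v,y)$. Let $\Pi=(F,G)$ be the corresponding map of (7). The estimates above give two facts.

**(a)** $\Pi_A\to\Pi$ in $C^1$ near the points $(0,\bar\eta_j)$, which are fixed by $\Pi$.

**(b)** The solution of (6) starting at $(0,\eta_j(-x_A))$ stays within $O(A^{-1})$ of $(0,\eta_j(x))$ throughout the passage.

**Lemma.** *For every $\beta>0$ and $j=0,1$, we have $F_y(0,\bar\eta_j)\ne0$.*

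*Proof.* Let $(v_1,y_1)$ denote a variation of the solution (8). For $j=0$ we have $v_1'=2\beta^2y_1\cos^2x$ and $y_1'=0$, so $F_y=\pi\beta^2$.

For $j=1$ the variational equations are
$$v_1'=\frac{g'}g v_1-2\beta^2y_1\cos^2x,\qquad y_1'=\frac2gv_1-\frac{2g'}gy_1 .$$
Put $\psi=g^2y_1$. Then $\psi'=2gv_1$ and
$$\mathcal L\psi:=\Big(\frac{\psi'}{g^2}\Big)'+\frac{4\beta^2\cos^2x}{g^3}\,\psi=0 .$$
If $F_y=0$, this equation has a nonzero solution with $\psi'(\pm\pi/2)=0$. Integration gives $\int\psi g^{-3}\cos^2x\,dx=0$, so $\psi$ has an interior zero. After reflecting $x$ and changing the sign of $\psi$ if necessary, we may assume that the last zero $x_0$ lies in $[0,\pi/2)$ and that $\psi>0$ on $(x_0,\pi/2]$.

Direct differentiation gives the identity $\mathcal L(\sin x)=-g^{-2}\sin x$. Green's formula then yields
$$0<\int_{x_0}^{\pi/2}\frac{\psi\sin x}{g^2}\,dx=\left[\frac{\psi'\sin x-\psi\cos x}{g^2}\right]_{x_0}^{\pi/2}=-\frac{\psi'(x_0)\sin x_0}{g(x_0)^2}\le0,$$
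a contradiction. ∎

## 4 The horseshoe

Define the constants
$$\Theta=\frac{2\pi\sqrt{\mu J}}D,\qquad \ell=2\Big(1+\frac1{\lambda^2}\Big)\tanh\frac{\pi\lambda}2,\qquad L=\frac{J\ell}D,\qquad \alpha=\sigma\Big(1+\frac{\pi\mu}{\nu\ell}\Big).$$
The $n$th passage is the interval $|\tau-n\pi|\le\delta$.

**Theorem 2.** *Fix all parameters except $\varepsilon$. For all sufficiently large $\varepsilon$, the map $T$ has a compact hyperbolic set $\Lambda$ on which it is conjugate to the full shift on sequences $(j_n)\in\{0,1\}^{\mathbb Z}$. In particular, the stroboscopic map has topological entropy at least $\log4$.*

*The motion with code $(j_n)$ is as follows, up to errors that tend to zero as $\varepsilon\to\infty$, uniformly in $n$ and in the code.*

1. *During the $n$th passage, the knife edge stays in place and the sleigh turns through $-(-1)^nj_n\Theta$.*
2. *Between passages $n$ and $n+1$, the sleigh runs straight through the signed distance $L(\alpha-j_n-j_{n+1})$.*

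*Proof.* **Construction.** Take the initial phase $\tau=-\delta$. Then
$$T=O_A\circ\operatorname{diag}(A,1)\circ\Pi_A\circ\operatorname{diag}(A^{-1},1).\tag{9}$$

By (a), the Lemma and the implicit function theorem, the relation $\Pi_A(v,y)=(v^+,y^+)$ can be solved near $(0,\bar\eta_j)$ as
$$(y,y^+)=\Phi_j(v,v^+).$$
The maps $\Phi_j$ are defined on a square about the origin that does not depend on $A$. They have uniformly bounded derivatives, and $\Phi_j(0,0)\to(\bar\eta_j,\bar\eta_j)$. We choose the square so that both components of $\Phi_j$ lie within $(1-\mu)/2$ of $\bar\eta_j$.

Since $\nu c>0$ in (5), the relation $O_A(U^+,y^+)=(\hat U,\hat y)$ can likewise be solved as
$$(U^+,\hat U)=\Psi(y^+,\hat y),\qquad |y^+|,|\hat y|\le3 .$$
For large $A$, both components of $\Psi$ are bounded by a constant $R$, and its derivatives are bounded by $C$.

Fix a code. By (9), every solution of
$$(y_n,y_n^+)=\Phi_{j_n}(U_n/A,\,U_n^+/A),\qquad (U_n^+,U_{n+1})=\Psi(y_n^+,y_{n+1}),\qquad n\in\mathbb Z,\tag{10}$$
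gives an orbit $(U_n,y_n)$ of $T$. Substituting the first equation into the second defines a self-map of the set of sequences $(U_n,U_n^+)\in[-R,R]^2$. Its Lipschitz constant in the supremum norm is at most $C/A$. For large $A$ it therefore has a unique fixed point.

The $n$th entry of the image involves only the entries and symbols with indices $n-1,n,n+1$. Iterating the contraction estimate shows that two codes which agree for $|n|\le m$ give values of $(U_0,U_0^+)$ differing by at most
$$2R\,(C/A)^m.\tag{11}$$
Thus $(U_0,y_0)$ depends continuously on the code. The dependence is injective, since $y_n$ determines $j_n$. By uniqueness it conjugates the shift to $T$. Let $\Lambda$ be its image.

**Hyperbolicity.** At points of $\Lambda$ with symbol $j$, (9) gives, uniformly,
$$\frac1A\,dT\longrightarrow F_y(0,\bar\eta_j)\begin{pmatrix}0&e^{-\pi\lambda}\\0&\nu c\end{pmatrix},\qquad |\det dT|=|\det dO_A\det d\Pi_A|\le C .$$
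The cone $|dU|\le 2e^{-\pi\lambda}(\nu c)^{-1}|dy|$ is therefore mapped strictly into itself, and its vectors are expanded by at least $A/C$. The cone criterion gives a continuous invariant splitting with one direction inside the cone. The determinant bound forces the other direction to contract at rate $C/A$. Hence $\Lambda$ is hyperbolic.

**Motion during a passage.** By (b), $\eta_j(-x_A)$ is the first component of $\Phi_j(0,v^+)$ for some $v^+=O(A^{-1})$. Comparison with (10) gives $y_n=\eta_{j_n}(-x_A)+O(A^{-1})$. By Gronwall's inequality, the whole passage stays within $O(A^{-1})$ of (8). In particular $U=Av=O(1)$, so the edge moves by $O(\delta)$.

The angular velocity is $w=\beta\sqrt J\,Ay/(DI)$, and the reflection in $T$ contributes the sign $(-1)^n$. The angle of rotation thus tends to
$$(-1)^n\frac{\beta\sqrt J}D\int_{-\pi/2}^{\pi/2}\frac{-2j_n\,dx}{1+\beta^2\sin^2x}=-(-1)^nj_n\Theta .$$

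**Motion during a run.** Here $\int A/I\,d\tau=O(1/(A\delta))\to0$, so the heading is asymptotically constant. By (5) and (10),
$$U_n^+-U_*\to\frac{\bar\eta_{j_n}+\bar\eta_{j_{n+1}}+2(1-\mu)\sigma}{\nu c}=\frac{2(\sigma-j_n-j_{n+1})}{\lambda c}.$$
Integrating (4) gives
$$\int U\,d\tau\to\pi U_*+\ell(\sigma-j_n-j_{n+1})=\ell(\alpha-j_n-j_{n+1}).$$
It remains to multiply by $J/D$. ∎

There are two immediate consequences. First, for $s=0$ the normalized system does not involve $D$. The horseshoe then shows that the order $1/|D|$ in Theorem 1 cannot be improved.

Second, for $\sigma=0$ the origin is the point of $\Lambda$ with zero code, so it is a saddle. The linearization of (2) there is the homogeneous system governing the balanced case $D=0$ in [5]. Hence unbounded parametric acceleration occurs at $D=0$ for *every* mass ratio and every $\nu_1>0$, once the amplitude is large enough.

## 5 Random walk of the sleigh

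Let the symbols $j_n$ be independent and equal to $0$ or $1$ with probability $\frac12$. This is the measure of maximal entropy on $\Lambda$. Fix the initial position $X_0$ and heading $\varphi_0$.

**Theorem 3.** *Suppose that $\Theta\notin\pi\mathbb Z$. For every sufficiently large $\varepsilon$, the processes $N^{-1/2}X(Nt)$, $0\le t\le1$, converge weakly as $N\to\infty$ to an isotropic planar Brownian motion $\mathcal B$ with $\mathbb E|\mathcal B(t)|^2=\Sigma_\varepsilon^2t>0$. Moreover,*
$$\lim_{\varepsilon\to\infty}\Sigma_\varepsilon^2=\frac{L^2}\pi\Big(\alpha^2+4(\alpha-1)^2\cot^2\frac\Theta2\Big).\tag{12}$$

*Proof.* **Reduction to a sum.** Group the symbols as $\omega_k=(j_{2k},j_{2k+1})$, and let $S$ be the shift of the $\omega_k$. Let $h$ be the rotation over $[-\delta,2\pi-\delta]$, and let $V$ be the displacement over this interval in the initial body frame. After $N$ periods,
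$$X=X_0+e^{i\varphi_0}\sum_{k=0}^{N-1}\mathcal U_h^kV,\qquad \mathcal U_hf=e^{ih}\,f\circ S .$$
The displacement within a period is bounded, so it suffices to study this sum.

Let $\operatorname{var}_mf$ be the largest change of $f$ between codes that agree in $\omega_k$ for $|k|\le m$. Put
$$\|f\|_r=\sup|f|+\sup_mr^m\operatorname{var}_mf .$$
By Theorem 2, $h$ and $V$ converge uniformly to $h_\infty=\Theta(j_1-j_0)$ and to a function $V_\infty$ of $j_0,j_1,j_2$. By (11) and Gronwall's inequality on each stage, their variations are at most $C(C/A)^{2m-1}$ for $m\ge1$. The convergence therefore holds in $\|\cdot\|_4$.

Sinai's lemma [16, Prop. 1.2], with time reversed, gives
$$h=\tilde h+\chi\circ S-\chi,$$
where $\tilde h$ depends only on the $\omega_k$ with $k\le0$. The maps $h\mapsto\tilde h,\chi$ are linear and bounded from $\|\cdot\|_4$ to $\|\cdot\|_2$, and $\chi=0$ for $h=h_\infty$. With $\mathcal U=\mathcal U_{\tilde h}$ and $\tilde V=e^{i\chi}V$, we have $\mathcal U_h^kV=e^{-i\chi}\mathcal U^k\tilde V$.

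**Martingale approximation.** Let $\mathbb E_k$ denote conditional expectation given the $\omega_l$ with $l\le k$. Then $\mathcal U\mathbb E_k=\mathbb E_{k+1}\mathcal U$ for $k\ge-1$. Consider $\mathcal P=\mathbb E_{-1}\mathcal U$, acting on functions of $(\omega_l)_{l\le-1}$ with the norm $\|\cdot\|_2$. It depends continuously on $\tilde h$.

For $\tilde h=h_\infty$ we have $|\mathbb Ee^{ih_\infty}|=\cos^2(\Theta/2)<1$. Approximating $f$ by a function of its last $\lfloor k/2\rfloor$ letters gives
$$\sup|\mathcal P^kf|\le C\big(|\cos(\Theta/2)|^k+2^{-k/2}\big)\|f\|_2 .$$
Also $\operatorname{var}_m\mathcal P^kf\le2^{-m-k}\|f\|_2$. So $\mathcal P$ has spectral radius less than one. By continuity, its powers decay exponentially and uniformly for all large $A$. The same holds with $2\tilde h$ in place of $\tilde h$, because $\cos^2\Theta<1$.

For $k\ge0$ we have $\mathbb E_{-1}\mathcal U^k\tilde V=\mathcal P^k\mathbb E_{-1}\tilde V$. For $k\ge1$ we have $(1-\mathbb E_{-1})\mathcal U^{-k}\tilde V=O(2^{-k})$, since the phase factor in $\mathcal U^{-k}$ depends only on letters with negative indices. Hence the series
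$$\zeta=\sum_{k\ge0}\mathbb E_{-1}\mathcal U^k\tilde V-\sum_{k\ge1}(1-\mathbb E_{-1})\mathcal U^{-k}\tilde V$$
converges uniformly in the code and in large $A$. Using $\mathcal U\mathbb E_{-1}=\mathbb E_0\mathcal U$, we find
$$d:=\tilde V-\zeta+\mathcal U\zeta=\sum_{k\in\mathbb Z}(\mathbb E_0-\mathbb E_{-1})\,\mathcal U^k\tilde V .$$
Thus the $\mathcal U^kd$ are bounded martingale differences, and their partial sums differ from those of $\mathcal U^k\tilde V$ by $O(1)$.

**The Brownian limit.** By the ergodic theorem,
$$\frac1N\sum_{k<N}|\mathcal U^kd|^2\to\mathbb E|d|^2 .$$
Next, $(\mathcal U^kd)^2=\mathcal U_{2\tilde h}^k(d^2)$. The decay of $\mathcal P$ for $2\tilde h$ implies $\langle\mathcal U_{2\tilde h}^kf,f'\rangle\to0$ for cylinder functions $f,f'$. So the unitary operator $\mathcal U_{2\tilde h}$ has no nonzero invariant vector, and the mean ergodic theorem gives
$$\frac1N\sum_{k<N}(\mathcal U^kd)^2\to0\quad\text{in }L^2 .$$
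The quadratic covariation matrix of the real and imaginary parts is therefore asymptotic to $\frac N2\mathbb E|d|^2$ times the identity. The martingale invariance principle [17, Thm. 7.1.4] gives an isotropic Brownian limit with $\Sigma_\varepsilon^2=\mathbb E|d|^2/2\pi$.

The factor $e^{i(\varphi_0-\chi)}$ does not change this limit. It can be approximated uniformly by a unimodular function of finitely many letters. Multiplying all sufficiently late differences by that function preserves both the martingale property and the two limits above.

**The coefficient.** The function $d$ converges uniformly as $A\to\infty$. It is therefore enough to compute the variance of the limiting walk
$$L\sum_n(\alpha-j_n-j_{n+1})\,\mathbf e_n,\qquad \mathbf e_n=\rho_n^{\,j_n}\mathbf e_{n-1},\qquad \rho_n=e^{-i(-1)^n\Theta},\qquad |\mathbf e_n|=1 .$$
Up to bounded end terms, this sum equals $L\sum[\alpha\mathbf e_{n-1}-j_n(\mathbf e_{n-1}+\mathbf e_n)]$. Put
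$$q_n=\frac{(\alpha-1)(3+\bar\rho_n)}{2\sin^2(\Theta/2)},\qquad \Delta_n=(\rho_n-1)q_n-2=-2\alpha\pm4i(\alpha-1)\cot\frac\Theta2 .$$
Then $q_{n-1}=\alpha-1+\frac12(1+\rho_n)q_n$. Checking the cases $j_n=0$ and $j_n=1$ gives
$$\alpha\mathbf e_{n-1}-j_n(\mathbf e_{n-1}+\mathbf e_n)=\Delta_n\big(j_n-\tfrac12\big)\mathbf e_{n-1}+(q_{n-1}+1)\mathbf e_{n-1}-(q_n+1)\mathbf e_n .$$
The last two terms telescope. The first is a martingale difference with squared modulus $\alpha^2+4(\alpha-1)^2\cot^2(\Theta/2)$. Each step takes time $\pi$, which proves (12). The right side of (12) is positive, so $\Sigma_\varepsilon>0$ for large $\varepsilon$. ∎

## 6 Strange attractors for a light mass

A horseshoe has zero area. To obtain chaos for a set of initial conditions of positive area, we let the mass ratio decrease as the amplitude grows.

Fix $a\ne0$, $s$, $I_0$, $\nu_1$, $\nu_3$, and let $\mu\to0$ with
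$$K=\beta^2A=\frac{\mu^{3/2}\varepsilon}{\sqrt{(1-\mu)J}}$$
in a compact subset of $(0,\infty)$. Then $\sigma\to\sigma_0=as/(I_0+a^2)$. Put
$$b_H=e^{-\pi\nu},\qquad \kappa=\frac{\pi\nu(1+b_H)}{2(1+\nu^2)}K,\qquad a_H=\kappa^2-2(1-\sigma_0)(1-b_H)\kappa+\tfrac34(1-b_H)^2 .$$
Recall that an SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**Theorem 4.** *For every $\nu_1>0$, in suitable affine coordinates, $T$ converges to the Hénon map*
$$\xi_{n+1}=\xi_n^2-a_H+b_H\,\xi_{n-1}.\tag{13}$$
*The convergence is uniform on compact sets, with all derivatives in the phase variables and in $K$.*

*There is an absolute constant $\nu_0$ with the following property. If $\nu_1\ge\nu_0$ and $\mu$ is sufficiently small, then for a set of $\varepsilon$ of positive Lebesgue measure, $T$ has an ergodic SRB measure whose basin has positive area.*

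*Proof.* Take the initial phase $\tau=-\pi/2$. Allow $K$ to range over a small complex neighborhood of the given compact set, so that $|I|\ge\frac12(1+|A|^2\sin^2\tau)$. Define
$$M(\tau)=\int_{-\pi/2}^\tau\frac{A\cos t}{(1+A^2\sin^2t)^2}\,dt .$$
This function is uniformly bounded. It tends to $0$ for $\tau<0$ and to $\pi/2$ for $\tau>0$.

Since $\beta^2=K/A$, system (3) takes the form
$$\dot U=K\dot M\,y(y+2)-\nu U+R_1,\qquad \dot y=(\sigma-\nu U)\sin\tau+R_2,$$
where $R_1,R_2$ are polynomials in $U,y$ whose coefficients have $L^1$ norm $O(|A|^{-1})$.

The substitution $\tilde U=U-KMy(y+2)$ removes $\dot M$. The resulting polynomial system has coefficients that converge in $L^1$. In the original variables, its limit is the linear flow (4) with $\mu=0$, interrupted at $\tau=0$ by the jump
$$U^+=U+\tfrac\pi2K\,y(y+2).$$
The maps converge uniformly on compact complex sets. Cauchy's estimates then give convergence of all derivatives.

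Let $(U_n,y_n)$ be the state of the limiting system just before a jump. By (5) with $\mu=0$,
$$U_{n+1}=b_HU_n^+,\qquad y_{n+1}=-y_n-2\sigma_0+\nu cU_n^+ .$$
Eliminating $U$ gives
$$y_{n+1}=\kappa y_n^2+(2\kappa-1+b_H)y_n+b_Hy_{n-1}-2\sigma_0(1-b_H).$$
The substitution $\xi_n=\kappa y_n+\kappa-\frac12(1-b_H)$ turns this into (13). This proves the first assertion.

For the second we use Berger's theorem [15, Main Theorem]. It provides $r_0>0$ such that, for every map $B$ of $C^2$ norm less than $r_0$, the family
$$(\xi,\xi')\mapsto(\xi^2-a_H,\,0)+B(\xi,\xi',a_H)\tag{14}$$
has an ergodic hyperbolic SRB measure for a set of $a_H\in[1,2]$ of positive measure. We may assume $r_0<\frac1{10}$.

Since $a_H$ is a convex quadratic in $\kappa$ with value below $\frac34$ at $\kappa=0$, it is a smooth increasing parameter on the positive range of $\kappa$ where $a_H>\frac34$. In the coordinates $(\xi_n,\sqrt{b_H}\,\xi_{n-1})$, the map $T$ has the form (14) with
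$$B=\sqrt{b_H}\,(\xi',\xi)+o(1)\qquad(\mu\to0)$$
in $C^2$ on compact sets. Multiply $B$ by a fixed cutoff equal to one near $[-3,3]^2\times[1,2]$. Choosing first $\nu$ large and then $\mu$ small makes its $C^2$ norm less than $r_0$.

For the cut-off map, orbits with $|\xi|>3$ escape to infinity, and every image has $|\xi'|<1$. Its SRB measure is therefore supported where the map coincides with $T$. An ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism has a basin of positive area [18]. Finally, for fixed $\mu$ the correspondence between $a_H$ and $\varepsilon$ is a diffeomorphism, so it preserves positive measure. ∎

Hénon maps have been obtained from kicked oscillators before [19]. Here the kicks arise from a smooth sinusoidal motion of the internal mass. The classical value $b_H=0.3$ corresponds to $\nu_1\approx0.38$.

## 7 Conclusion

The saturation observed in [5] holds for all parameters with $D\neq0$ and $\nu_1>0$, and the bound $O(1/|D|)$ on the velocities has the correct order. Chaos requires neither a heavy particle nor a special value of the friction, since a horseshoe exists at all sufficiently large amplitudes. On it, every sequence of choices between going straight and turning by $\Theta$, in the direction set by the passage, is realized by some initial condition. For $\Theta\notin\pi\mathbb Z$, random choices produce Brownian motion with the limiting coefficient (12). For a light particle the system reduces to the Hénon map, and at strong friction it has strange attractors with basins of positive area.

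The thresholds in Theorems 2–4 have not been estimated, so these theorems do not certify the particular parameter values simulated in [5]. The Brownian limit is proved on the horseshoe. Proving it on the attractors of Theorem 4, and constructing such attractors at weak friction, remain open problems.

## References

1. S. A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem, *Regul. Chaotic Dyn.* 13 (2008), 369–376 (translation).
2. C. Carathéodory, Der Schlitten, *Z. Angew. Math. Mech.* 13 (1933), 71–76.
3. I. A. Bizyaev, A. V. Borisov, I. S. Mamaev, The Chaplygin sleigh with parametric excitation: chaotic dynamics and nonholonomic acceleration, *Regul. Chaotic Dyn.* 22 (2017), 955–975.
4. I. A. Bizyaev, A. V. Borisov, S. P. Kuznetsov, Chaplygin sleigh with periodically oscillating internal mass, *EPL* 119 (2017), 60008.
5. I. A. Bizyaev, A. V. Borisov, S. P. Kuznetsov, The Chaplygin sleigh with friction moving due to periodic oscillations of an internal mass, arXiv:1807.06340.
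6. A. V. Borisov, S. P. Kuznetsov, Comparing dynamics initiated by an attached oscillating particle for the nonholonomic model of a Chaplygin sleigh and for a model with strong transverse and weak longitudinal viscous friction applied at a fixed point on the body, *Regul. Chaotic Dyn.* 23 (2018), 803–820.
7. I. A. Bizyaev, A. V. Borisov, V. V. Kozlov, I. S. Mamaev, Fermi-like acceleration and power-law energy growth in nonholonomic systems, *Nonlinearity* 32 (2019); arXiv:1807.06262.
8. S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, *Physica D* 43 (1990), 199–219.
9. M. Nicol, I. Melbourne, P. Ashwin, Euclidean extensions of dynamical systems, *Nonlinearity* 14 (2001), 275–300.
10. M. Field, I. Melbourne, A. Török, Decay of correlations, central limit theorems and approximation by Brownian motion for compact Lie group extensions, *Ergodic Theory Dynam. Systems* 23 (2003), 87–110.
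11. M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.
12. M. Benedicks, L. Carleson, The dynamics of the Hénon map, *Ann. of Math.* 133 (1991), 73–169.
13. L. Mora, M. Viana, Abundance of strange attractors, *Acta Math.* 171 (1993), 1–71.
14. Q. Wang, L.-S. Young, Strange attractors with one direction of instability, *Comm. Math. Phys.* 218 (2001), 1–97.
15. P. Berger, Abundance of non-uniformly hyperbolic Hénon-like endomorphisms, *Astérisque* 410 (2019); arXiv:0903.1473.
16. W. Parry, M. Pollicott, Zeta functions and the periodic orbit structure of hyperbolic dynamics, *Astérisque* 187–188 (1990).
17. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
18. C. Pugh, M. Shub, Ergodic attractors, *Trans. Amer. Math. Soc.* 312 (1989), 1–54.
19. J. F. Heagy, A physical interpretation of the Hénon map, *Physica D* 57 (1992), 436–446.
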